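\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\allowdisplaybreaks

\begin{document}

\title[Uniform regularity with a strong density layer]{Uniform regularity and singular limits for a viscous plasma with a strong density boundary layer: independent viscosity and Debye length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier--Stokes--Poisson system for ions in $\mathbb R^3_+$, with Navier slip and a prescribed wall potential. The density has a boundary layer of amplitude one. We prove conormal estimates, and a lower bound for the existence time, that are uniform in the small Debye length $\e$ and in the viscosity $\kappa\in(0,1]$, with no relation between the two. We then justify the quasi-neutral inviscid limit along every path $(\e,\kappa)\to0$, on every compact time interval on which the Euler solution is smooth. The error in $L^2\cap L^\infty$ is bounded by a constant times the sum of $\e+\sqrt\kappa$ and the initial error. No higher-order expansion is used.
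\end{abstract}

\maketitle

\section{Introduction}

We study the ions of a viscous plasma near a wall held at a given potential. The electrons are massless and obey the Boltzmann law. For $x=(y,x_3)\in\Omega:=\mathbb R^2\times\mathbb R_+$, the ion density $\rho$, the velocity $u=(u_y,u_3)$ and the potential $\phi$ satisfy
\begin{equation}\label{NSP}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+\theta\nabla\rho=\rho\nabla\phi+\kappa Lu,\\
&\e^2\Delta\phi+e^{-\phi}=\rho,
\end{aligned}\right.
\end{equation}
where $Lu=\mu\Delta u+(\mu+\nu)\nabla\dv u$. On $\p\Omega$ we impose
\begin{equation}\label{BC}
u_3=0,\qquad \p_3u_y=\beta u_y,\qquad \phi=\phi_b .
\end{equation}
The ion temperature $\theta>0$ and the constants $\mu>0$, $\mu+\nu>0$, $\beta\ge0$ are fixed. The Debye length $\e\in(0,1]$ and the viscosity $\kappa\in(0,1]$ are independent parameters.

For $\e=\kappa=0$ one finds $\phi=-\ln\rho$ and the Euler system with pressure $(\theta+1)\rho$, which retains only the condition $u_3=0$. Two layers therefore form. The first has width $\e$ and amplitude one in $\rho$ and $\phi$. The second has width and amplitude $\sqrt\kappa$ in $u_y$.

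For the Euler--Poisson system, G\'erard-Varet, Han-Kwan and Rousset \cite{GHR,GHR2} constructed high-order expansions containing the first layer and proved their stability. For \eqref{NSP}--\eqref{BC} with $\kappa=\e^2$, Ju and Xu \cite{JX} constructed such expansions and proved linear stability. The closest result to ours is the nonlinear theorem of Ju, Luo and Xu \cite{JLX}. It assumes that $\kappa=\e^2$ and that the data are within $O(\e^{K+1})$ in $H^6$ of an expansion of order $K>6$. It concludes that the error is $O(\e^{K-5})$ in $H^3$ on some time interval independent of $\e$. In particular, the leading terms describe the solution up to $O(\e)$ in $L^\infty$. For a Neumann condition on $\phi$, which excludes the strong layer, see \cite{DFN}.

A different approach to problems with slip is to bound the solution itself in conormal spaces. This was done by Masmoudi and Rousset \cite{MR} for incompressible flow, and by Wang, Xin and Yong \cite{WXY} and Paddick \cite{Pad} for compressible flow. Liu and Wu \cite{LW} recently treated a Navier--Stokes--Poisson system with fixed Debye length. These compressible results rely on a uniform Lipschitz bound for the density. That bound is false here, and it was pointed out in \cite{JLX} that the strong layer obstructs this approach.

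We prove that uniform conormal estimates nevertheless hold. This improves the limit theorem of \cite{JLX} in three ways.
\begin{enumerate}
\item The relation $\kappa=\e^2$ is removed. Either layer may be arbitrarily thinner than the other, and the uniform estimates also cover fixed viscosity.
\item Closeness of order $\e^8$ to an expansion of order seven is replaced by boundedness of the data in conormal norms. For convergence, the data need only approach the leading profile, at any rate.
\item Convergence holds on any prescribed compact interval of smoothness of the Euler solution. The rate $\e+\sqrt\kappa$ reduces to that of \cite{JLX} when $\kappa=\e^2$.
\end{enumerate}
The hypotheses are not nested with those of \cite{JLX}. We use more conormal derivatives of the data, and we take a constant state at infinity. Our estimates are in conormal and uniform norms, and not in $H^3$.

We use the commuting vector fields
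\[
Z_0=\p_t,\quad Z_1=\p_1,\quad Z_2=\p_2,\quad Z_3=\psi\p_3,\qquad \psi=\frac{x_3}{1+x_3}.
\]
With $\|\cdot\|=\|\cdot\|_{L^2(\Omega)}$, we set at each fixed time
\[
\|h\|_j=\sum_{|\alpha|\le j}\|Z^\alpha h\|,\qquad
\|h\|_{j,\infty}=\sum_{|\alpha|\le j}\|Z^\alpha h\|_{L^\infty}.
\]
These norms are zero for $j<0$. The norm of $L^2(\mathbb R_+)$ in the variable $x_3$ is $|\cdot|_2$. A \emph{smooth} solution or datum is $C^\infty$ in time with values in $H^\infty$. Unless otherwise stated, the positive constants $c,C$ do not depend on $\e$ or $\kappa$.

\section{Main results}

\subsection{Approximation solutions}
Put
\[
\sigma=\ln\rho,\quad n=e^{-\phi},\quad q=\theta\sigma-\phi,\quad E=\e\p_3\phi,\quad D=\p_t+u\cdot\nabla .
\]
Fix $\bar T>0$ and smooth functions $\phi_b(t,y)$, $f(t,x)$, $g(t,x)$ on $[0,\bar T]$, of any size. We consider
\begin{equation}\label{S}
D\sigma+\dv u=g,\qquad Du+\nabla q=\kappa\rho^{-1}Lu+f,\qquad \e^2\Delta\phi=\rho-n,
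\end{equation}
together with \eqref{BC}. System \eqref{NSP} is the case $f=g=0$. The sources will help us to construct initial data.

By an \emph{approximation} we mean a family of smooth triples $(\sigma^a,u^a,\phi^a)$ with $u^a_3=0$ and $\phi^a=\phi_b$ on $\p\Omega$, such that
\[
\sigma^a,\ u^a,\ \nabla u^a,\ \nabla q^a,\ \phi^a,\ \e\nabla\phi^a,\ \e^2\nabla^2\phi^a=\cO(1).
\]
Here $h=\cO(b)$ means $\sup_t(\|h\|_j+\|h\|_{j,\infty})\le C_jb$ for every $j$, and $\rho^a,n^a,q^a,E^a,D^a$ are formed from the triple as above. The remainders are
\[
R_1=D^a\sigma^a+\dv u^a-g,\quad R_2=D^au^a+\nabla q^a-f,\quad R_3=\e^2\Delta\phi^a-\rho^a+n^a .
\]
They are always $\cO(1)$. We call $(0,0,e^{-x_3}\phi_b)$ the \emph{trivial approximation}.

Let $(\sigma^0,u^0)$ be a smooth solution on $[0,\bar T]$ of the Euler system
\begin{equation}\label{Euler}
D^0\sigma^0+\dv u^0=g,\qquad D^0u^0+(\theta+1)\nabla\sigma^0=f,\qquad u_3^0|_{\p\Omega}=0,
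\end{equation}
where $D^0=\p_t+u^0\cdot\nabla$. Put $\rho^0=e^{\sigma^0}$ and $\rho_b=\rho^0|_{\p\Omega}$. The layer profile $\Phi(t,y,z)$ of \cite{GHR} is the decaying solution of
\begin{equation}\label{profile}
\Phi_{zz}=\rho_b\,(e^{\Phi/\theta}-e^{-\Phi}),\qquad \Phi|_{z=0}=\phi_b+\ln\rho_b .
\end{equation}
We write $\Phi^\e=\Phi(t,y,x_3/\e)$.

\begin{prop}\label{approx}
There is $U=\cO(\e)$ such that
\begin{equation}\label{lead}
\sigma^a=\sigma^0+\Phi^\e/\theta,\qquad u^a=u^0+(0,0,U),\qquad \phi^a=-\sigma^0+\Phi^\e
\end{equation}
is an approximation with $R_1,R_2,R_3=\cO(\e)$. Moreover,
\begin{equation}\label{Pa}
P^a:=\theta\rho^a+n^a-\tfrac12(E^a)^2=(\theta+1)\rho^0+\cO(\e).
\end{equation}
\end{prop}

\begin{proof}
Define a positive $C^\infty$ function $\Theta$ by $\frac12s^2\Theta(s)^2=\theta(e^{s/\theta}-1)+e^{-s}-1$. The profile is obtained by solving $\Phi_z=-\sqrt{\rho_b}\,\Phi\,\Theta(\Phi)$. Hence all its derivatives decay exponentially in $z$, with values in $L^2_y\cap L^\infty_y$.

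Call $h$ a \emph{layer term} if each $Z^\alpha h$ is bounded by $C_\alpha e^{-cx_3/\e}$ in $L^2_y\cap L^\infty_y$. Then $h=\cO(1)$ and $\psi h=\cO(\e)$. Both $\Phi^\e$ and $D^0\Phi^\e$ are layer terms, the latter because $u^0_3\p_3=(u_3^0/\psi)Z_3$. Set
\[
U=-\frac{e^{-x_3}}{\theta\rho^a}\int_0^{x_3}\rho^aD^0\Phi^\e\,dx_3' .
\]
Then $U=\cO(\e)$ and $\p_3U=\cO(1)$. Since $q^a=(\theta+1)\sigma^0$, we find
\begin{align*}
R_1&=(1-e^{-x_3})D^0\Phi^\e/\theta-U,\qquad R_2=U\p_3u^0+(0,0,D^aU),\\
R_3&=\e^2(\Delta_y\Phi^\e-\Delta\sigma^0)+(\rho_b-\rho^0)(e^{\Phi^\e/\theta}-e^{-\Phi^\e}).
\end{align*}
These are $\cO(\e)$. The first-order equation for $\Phi$ gives \eqref{Pa} in the same way.
\end{proof}

\subsection{Main theorems}
Fix an integer $k\ge20$ and put $m=2k-1$. We have not tried to minimize $k$. We call initial data $(\sigma,u)|_{t=0}\in H^\infty$ \emph{$M$-admissible} if they satisfy the compatibility conditions of all orders and
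\begin{equation}\label{data}
\|(\sigma,u)(0)\|_m+\|(\sigma,u,\p_3u_3)(0)\|_{m,\infty}+\|\nabla u(0)\|_{L^\infty}\le M .
\end{equation}
As usual, time derivatives at $t=0$ are computed from the equations. The data may depend on $\e$ and $\kappa$. No uniform bound on $\p_3\rho$ is required.

\begin{thm}[Uniform regularity]\label{T1}
For every $M$ there are $\e_0,T_0,C>0$ with the following property. For $0<\e\le\e_0$, $0<\kappa\le1$ and $M$-admissible data, problem \eqref{S}, \eqref{BC} has a unique smooth solution on $[0,T_0]$. On this interval,
\begin{multline}\label{unif}
\|(\sigma,u,\phi,\e\nabla\phi,\e^2\nabla^2\phi)\|_m+\|(\sigma,u,\p_3u_3,\phi,\e\nabla\phi)\|_{k+1,\infty}\\
+\|\nabla u\|_{L^\infty}+\kappa\int_0^t\|\nabla u\|_m^2\le C .
\end{multline}
\end{thm}

\begin{thm}[The limit with independent parameters]\label{T2}
Let $(\sigma^0,u^0)$ be any smooth solution of \eqref{Euler} on $[0,\bar T]$. For given data, set
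\[
\delta=\e+\sqrt\kappa+\|(\sigma-\sigma^0-\Phi^\e/\theta,\,u-u^0)(0)\|_4+\|(u-u^0)(0)\|_{L^\infty}.
\]
\textup{(i)} For every $M$ there are $\delta_*,C>0$ with the following property. If the data are $M$-admissible and $\delta\le\delta_*$, then the solution exists and satisfies \eqref{unif} on all of $[0,\bar T]$, and
\begin{equation}\label{rate}
\sup_{[0,\bar T]}\big\|\big(\rho-\rho^0e^{\Phi^\e/\theta},\ u-u^0,\ \phi+\ln\rho^0-\Phi^\e\big)\big\|_{L^2\cap L^\infty}\le C\delta .
\end{equation}
\textup{(ii)} There are $M$ and $C$ such that $M$-admissible data with $\delta\le C(\e+\sqrt\kappa)$ exist whenever $\e+\kappa$ is small enough.
\end{thm}

More accurate approximations are also stable, with no loss of powers of $\e$ or $\kappa$.

\begin{thm}[Stability without loss]\label{T3}
Consider a solution given by Theorem \ref{T1} or \ref{T2}, on the corresponding interval. Let $(\sigma^a,u^a,\phi^a)$ be an approximation that satisfies all of \eqref{BC} and $\kappa Lu^a=\cO(1)$. Then, for $1\le j\le m$,
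\begin{multline*}
\|(\sigma-\sigma^a,u-u^a,\phi-\phi^a,\e\nabla(\phi-\phi^a))(t)\|_j\le C\|(\sigma-\sigma^a,u-u^a)(0)\|_j\\
+C\sup_t\big(\|(R_1,R_2-\kappa Lu^a/\rho^a)\|_j+\|R_3\|_{j+1}\big).
\end{multline*}
\end{thm}

Thus an initial error and remainders of size $\e^K$ in these norms give an error of size $\e^K$, for every $K>0$. The corresponding estimate in \cite{JLX} is $\e^{K-j}$, for $j\le3$ and $K>6$.

\begin{rmk}
Fix $\kappa$ and let $\e\to0$ in Theorem \ref{T1}. By \eqref{unif}, a subsequence converges in $C^k_{loc}([0,T_0]\times\Omega)$ to a solution of the Navier--Stokes system with pressure $(\theta+1)\rho$. The momentum equation bounds $\kappa\p_3^2u_y$ in $L^\infty$. Hence $u$ and $\p_3u_y$ converge locally uniformly up to the wall, and the limit satisfies the Navier condition.
\end{rmk}

The proof has three main steps.

First, we show that the conormal energy estimate needs a Lipschitz bound on $u$ but none on $\rho$. The energy is the linearized physical energy used in \cite{GHR,JLX}. The singular coefficients are bounded by $C/\psi$ and are paired with a vertical velocity, so Hardy's inequality applies.

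Second, we bound $\p_3u_y$ by the maximum principle, as in \cite{MR}. A barrier absorbs a source of size $\kappa/\psi$. Interpolation then gives pointwise bounds for conormal derivatives of $u$ and of the total normal stress $F$. The latter is an effective viscous flux (compare \cite{Hoff}) which here includes the electric stress.

Third, we recover $\p_3u_3$ from $F$. This leads to a relaxation equation on the time scale $\kappa$, related to the damped equation for $\p_3\rho$ in \cite{JLX}. In our setting its nonlocal electric part is as large as the damping and has no evident sign. The key point is Lemma \ref{coer}, which shows that the whole operator is coercive up to $O(\kappa)$, for layers of any amplitude. A weight in the spirit of Combes and Thomas \cite{CT}, carried along a trajectory, turns this into a pointwise bound.

\section{Proof of the main theorems}

\subsection{Preliminaries on conormal spaces}
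Since $\psi'=(1-\psi)^2$, induction gives
\begin{equation}\label{comm}
\begin{gathered}
{}[Z^\alpha,\p_3]=\sum c_\gamma\p_3Z^\gamma=\sum c_\gamma Z^\gamma\p_3,\qquad [Z^\alpha,\psi^{\pm1}]=\psi^{\pm1}\sum c_\gamma Z^\gamma,\\
[Z^\alpha,\p_3^2]=\sum c_\gamma Z^\gamma\p_3^2+\sum c_\gamma Z^\gamma\p_3 .
\end{gathered}
\end{equation}
The sums run over $\gamma=(\alpha_0,\alpha_1,\alpha_2,\gamma_3)$ with $\gamma_3<\alpha_3$. The $c_\gamma$ are polynomials in $\psi$ that change from one sum to the next. If $h=0$ on $\p\Omega$, Hardy's inequality gives
\begin{equation}\label{Hardy}
\|h/\psi\|_j\le C\|(h,\p_3h)\|_j,\qquad \|h/\psi\|_{j,\infty}\le C\|(h,\p_3h)\|_{j,\infty}.
\end{equation}

In the variables $(t,y,s)$, with $s=x_3+\ln x_3\in\mathbb R$, the $Z_i$ are coordinate derivatives and $dx_3=\psi\,ds$. Sobolev's inequality, in $(y,s)$ for the first bound and in $y$ and $x_3$ for the others, gives
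\begin{equation}\label{Sob}
\psi^{1/2}|h|\le C\|h\|_2,\qquad \sup_y|h(y,\cdot)|_2\le C\|h\|_2,\qquad \|h\|_{L^\infty}\le C\|(h,\p_3h)\|_2 .
\end{equation}
On a cube of side $\tau$ in $(t,y,s)$, we have the standard interpolation inequality
\begin{equation}\label{cube}
\tau^{|\alpha|}\sup|Z^\alpha h|\le C\Big(\sup|h|+\tau^N\max_{|\gamma|=N}\sup|Z^\gamma h|\Big),\qquad|\alpha|\le N .
\end{equation}

\begin{lem}\label{interp}
Suppose that on $[0,T]\times\Omega$ we have $|\p_3h|\le B$ and $\psi^{1/2}|Z^\gamma h|\le B$ for $|\gamma|\le N+1$. Suppose also that $\|h(0)\|_{N,\infty}\le B$. Then $\|h\|_{j,\infty}\le CB$ for $3j<2N$, with $C$ independent of $T$.
\end{lem}

\begin{proof}
Let $|\alpha|=j$ and $x_*=\min(1,T)^{2N/3}$. Consider first $x_3\ge x_*$. If $T\ge1$, the bound is immediate. If $T<1$, Taylor's formula in $t$ gives
\[
|Z^\alpha h|\le CB(1+T^{N-j}x_*^{-1/2})\le CB .
\]
If $x_3<x_*$, apply \eqref{cube} to $Z_3h$ on a cube of side $\tau=x_3^{3/(2N)}\le\min(1,T)$ containing the point. On this cube $\psi$ is comparable to $x_3$, so
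\[
|Z_3Z^\alpha h|\le CB(\tau^{-j}x_3+\tau^{N-j}x_3^{-1/2})\le CBx_3^{1-3j/(2N)} .
\]
Thus $|\p_3Z^\alpha h|\le CBx_3^{-3j/(2N)}$, which is integrable at zero. Integration from $x_3$ to $x_*$ finishes the proof.
\end{proof}

\subsection{Local well-posedness and a priori assumption}
For fixed $\e$ and $\kappa$, the potential is two derivatives smoother than $\sigma$. So \eqref{S} is a lower-order perturbation of the compressible Navier--Stokes system with slip. As in \cite[Section 3.2]{JLX}, we use the standard local theory for that system (see also \cite{BZ,Hoff2}), in the following form. Smooth compatible data generate a unique smooth solution, which can be continued as long as $(\sigma,u)$ stays bounded in $H^2$.

A bound of the form \eqref{unif} is enough for continuation. To see this, allow constants in this paragraph to depend on $\e$, $\kappa$ and the data. By \eqref{unif}, $\nabla\p_tu$ lies in $H^1_tL^2_x$, and so is bounded in $L^2_x$. Apply elliptic regularity to $\kappa Lu=\rho(Du-f-\nabla\phi)+\theta\nabla\rho$, and the $H^2$ transport estimate to $\sigma$. Since $\sigma$ and $\nabla u$ are bounded, the Gagliardo--Nirenberg inequalities give
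\[
\|u\|_{H^3}\le C(1+\|\sigma\|_{H^2}),\qquad \frac d{dt}\|\sigma\|_{H^2}\le C(1+\|\sigma\|_{H^2}+\|u\|_{H^3}).
\]
Gronwall's inequality then bounds both norms.

Set $\Lambda_j(t)=\|(\sigma,u,\p_3u_3)(t)\|_{j,\infty}$. Consider a smooth solution on $[0,T]$, $T\le\bar T$, with $M$-admissible data. Our a priori assumption is
\begin{equation}\label{AP}
\Lambda_k(t)\le A\quad\text{on }[0,T].
\end{equation}
The constant $A$ need not be small.

\begin{prop}\label{main}
There are $\e_0,C_*>0$, depending on $A$ and $M$ but not on $T$, such that \eqref{AP} implies \eqref{unif} on $[0,T]$ with $C=C_*$, for all $\e\le\e_0$ and $\kappa\le1$.
\end{prop}

From now on we assume \eqref{AP}, and constants may depend on $A$, $M$ and $\bar T$. Thus $c\le\rho\le C$. By \eqref{Hardy}, the coefficients of
\begin{equation}\label{Dco}
D=Z_0+u_y\cdot\nabla_y+(u_3/\psi)Z_3
\end{equation}
are bounded in $\|\cdot\|_{k,\infty}$. Given an approximation, we write
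\[
r=\sigma-\sigma^a,\quad v=u-u^a,\quad\varphi=\phi-\phi^a,\quad p=\theta r-\varphi,
\]
and $h_\alpha=Z^\alpha h$. In Lemma \ref{ell} and Proposition \ref{tan}, products of derivatives of these differences have total order at most $m+1=2k$. So every factor except one of highest order has order at most $k$. We always estimate those factors in $L^\infty$.

\subsection{Estimates of the potential}

\begin{lem}\label{ell}
For $j\le m$,
\[
\|(\varphi,\e\nabla\varphi)\|_{j,\infty}\le C\|(r,R_3)\|_{j,\infty},\qquad
\|(\varphi,\e\nabla\varphi,\e^2\nabla^2\varphi)\|_j\le C\|(r,R_3)\|_j .
\]
Moreover, if $1\le j\le m$ and $|\alpha|\le j$, then
\begin{equation}\label{Pois}
\e^2\Delta\varphi_\alpha-n\varphi_\alpha=\rho r_\alpha+\mathcal C_\alpha,\qquad \|\mathcal C_\alpha\|_1\le C(\|r\|_j+\|R_3\|_{j+1}).
\end{equation}
\end{lem}

\begin{proof}
The maximum principle gives $|\phi|\le\max(\|\sigma\|_{L^\infty},\|\phi_b\|_{L^\infty})$, so $c\le n\le C$. Suppose that $\e^2\Delta h-ah=H$ with $c\le a\le C$ and $h|_{\p\Omega}=0$. After the rescaling $x\mapsto x/\e$, the usual elliptic estimates give
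\begin{equation}\label{ell0}
\|(h,\e\nabla h)\|_{L^\infty}\le C\|H\|_{L^\infty},\qquad\|(h,\e\nabla h,\e^2\nabla^2h)\|\le C\|H\| .
\end{equation}
We have
\begin{equation}\label{Pdiff}
\e^2\Delta\varphi=(\rho-\rho^a)-(n-n^a)-R_3,\qquad n-n^a=-a\varphi,
\end{equation}
where $a=\int_0^1e^{-\phi^a-s\varphi}ds$. This settles the case $j=0$.

Applying $Z^\alpha$ gives the equation in \eqref{Pois}, with $\varphi_\alpha|_{\p\Omega}=0$ and
\[
\mathcal C_\alpha=\{Z^\alpha(\rho-\rho^a)-\rho r_\alpha\}-\{Z^\alpha(n-n^a)+n\varphi_\alpha\}-Z^\alpha R_3-\e^2[Z^\alpha,\p_3^2]\varphi .
\]
Let $\alpha\ne0$. Each term in the braces is a bounded function times a nonempty product of factors $r_\gamma$ or $\varphi_\gamma$ with $|\gamma|<|\alpha|$. By \eqref{comm}, the commutator consists of terms $\e^2Z^\gamma\p_3\varphi$ and
\[
\e^2Z^\gamma\p_3^2\varphi=Z^\gamma(\rho-\rho^a-n+n^a-R_3)-\e\sum_{i=1,2}\e\p_i(Z_iZ^\gamma\varphi).
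\]
Here $Z_iZ^\gamma$ has order at most $|\alpha|$ and contains fewer factors $Z_3$ than $Z^\alpha$.

We can therefore apply \eqref{ell0} by induction on $(|\alpha|,\alpha_3)$ in lexicographic order, first in $L^\infty$ and then in $L^2$. This proves the two estimates. They give the bound in \eqref{Pois} when one more $Z_i$ is applied to the formula for $\mathcal C_\alpha$.
\end{proof}

With the trivial approximation, the lemma gives
\begin{equation}\label{phiinf}
\|(\phi,\e\nabla\phi)\|_{j,\infty}\le C(1+\|\sigma\|_{j,\infty}),\qquad j\le m .
\end{equation}

\subsection{The Lipschitz estimate}
Put $\bar\mu=2\mu+\nu$. For any vector field $w$,
\begin{equation}\label{L3}
\psi(Lw)_3=Z_3\big(\bar\mu\p_3w_3+(\mu+\nu)\dv_yw_y\big)+\mu\psi\Delta_yw_3 .
\end{equation}
Hence $\|\psi(Lu)_3\|_{k-2,\infty}\le C$, and the vertical momentum equation gives
\begin{equation}\label{q3}
|Z^\alpha\p_3q|\le C(1+\kappa/\psi),\qquad|\alpha|\le1 .
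\end{equation}

\begin{prop}\label{Lip}
We have $\|\nabla u\|_{L^\infty}\le C$ on $[0,T]$.
\end{prop}

\begin{proof}
Only $w=\p_3u_y$ has to be estimated. The horizontal momentum equation is
\begin{equation}\label{hor}
Du_y+\nabla_yq=\kappa\rho^{-1}(\mu\p_3^2u_y+G)+f_y,
\end{equation}
where $G=\mu\Delta_yu_y+(\mu+\nu)\nabla_y\dv u$ satisfies $\|G\|_{1,\infty}\le C$. Let $\mathcal Ph=Dh-\kappa\mu\p_3(\rho^{-1}\p_3h)$. Differentiating \eqref{hor} gives
\[
\mathcal Pw=-w\cdot\nabla_yu_y-w\,\p_3u_3-\nabla_y\p_3q+\kappa\psi^{-1}Z_3(G/\rho)+\p_3f_y .
\]
By \eqref{q3}, $|\mathcal Pw|\le C(1+|w|+\kappa/\psi)$.

Introduce the barrier
\[
B=\int_0^{x_3}\rho(t,y,s)\,b(s)\,ds,\qquad b(s)=\int_s^\infty\frac{e^{-\tau}}\tau\,d\tau .
\]
The function $b$ is integrable, $sb(s)$ is bounded, and $|u_3|\le Cx_3$. Therefore $0\le B\le C$ and $|DB|\le C$. It follows that
\[
\mathcal PB=DB+\kappa\mu e^{-x_3}/x_3\ge\kappa\mu/\psi-C .
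\]
For $C_1$ large, the functions $V=\pm w_i-C_1B$ satisfy $\mathcal PV\le C(1+\|w\|_{L^\infty})$. By \eqref{data} and \eqref{BC}, we have $V\le\max(M,\beta A)$ at $t=0$, on $\p\Omega$ and at infinity. The weak maximum principle gives
\[
\|w(t)\|_{L^\infty}\le C+C\int_0^t\|w\|_{L^\infty},
\]
and Gronwall's inequality applies.
\end{proof}

\subsection{Tangential estimates}
The next proposition serves all three theorems. Let $\iota=1$ for a general approximation. For an approximation as in Theorem \ref{T3}, we also allow $\iota=0$. Put
\[
\mathcal R_j=\sup_t\big(\|(R_1,\,R_2-(1-\iota)\kappa Lu^a/\rho^a)\|_j+\|R_3\|_{j+1}\big).
\]

\begin{prop}\label{tan}
For $1\le j\le m$ and $t\le T$,
\[
\|(r,v,\varphi,\e\nabla\varphi,\e^2\nabla^2\varphi)(t)\|_j^2+\kappa\int_0^t\|\nabla v\|_j^2
\le C\big(\|(r,v)(0)\|_j^2+\mathcal R_j^2+\iota\kappa\big).
\]
\end{prop}

\begin{proof}
Let $X=\|(r,v)\|_j+\mathcal R_j$. By Lemma \ref{ell}, $\|(\varphi,\e\nabla\varphi,\e^2\nabla^2\varphi)\|_j\le CX$. The differences satisfy
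\begin{align}
Dr+v\cdot\nabla\sigma^a+\dv v&=-R_1,\label{dr}\\
\mathcal Y:=Dv+v\cdot\nabla u^a+\nabla p+R'&=\kappa\rho^{-1}Lw,\label{dv}
\end{align}
where $w=v+\iota u^a$ and $R'=R_2-(1-\iota)\kappa Lu^a/\rho$. For both values of $\iota$, the field $w$ satisfies the Navier condition, $\|R'\|_j\le CX$ and $\|R'\|_{k,\infty}\le C$. Let $|\alpha|\le j$.

\emph{Step 1. The mass equation.} Apply $Z^\alpha$ to \eqref{dr}, writing the transport terms as in \eqref{Dco}. For $\alpha\ne0$, the terms in which all derivatives fall on the advecting field $v$ add up to
\[
v_\alpha\cdot\nabla r+v_\alpha\cdot\nabla\sigma^a=v_\alpha\cdot\nabla\sigma .
\]
In the other terms, $v_3/\psi$ carries at most $|\alpha|-1$ derivatives. For $\alpha=0$, use instead $\|v\cdot\nabla r\|\le C\|r\|_1$. With \eqref{comm} and \eqref{Hardy}, we obtain
\begin{equation}\label{ra}
Dr_\alpha+\rho^{-1}\dv(\rho v_\alpha)=\mathcal A_\alpha,\qquad\|\mathcal A_\alpha\|\le C(X+\|\p_3v_3\|_{|\alpha|-1}).
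\end{equation}
If $|\alpha|\le j-1$, the same bound follows for $\|\p_3(\rho v_{3,\alpha})\|$. By Hardy's inequality for $\rho v_{3,\alpha}$, it holds for $\|v_{3,\alpha}/\psi\|$. Since $|\p_3\rho|\le C/\psi$, it holds for $\|\p_3v_{3,\alpha}\|$ as well. Induction on $|\alpha|$ gives
\begin{equation}\label{v3}
\|(\p_3v_3,v_3/\psi)\|_{j-1}\le CX,\qquad\|\mathcal A_\alpha\|\le CX\quad(|\alpha|\le j).
\end{equation}

\emph{Step 2. The momentum equation.} We multiply the horizontal part of \eqref{dv} by $\rho$ before applying $Z^\alpha$, and the vertical part afterwards. This gives
\begin{equation}\label{va}
\rho(Dv_\alpha+\nabla p_\alpha)=\kappa Z^\alpha Lw+(0,0,\mathcal K_\alpha)+\mathcal B_\alpha,
\end{equation}
where
\[
\mathcal K_\alpha=\kappa\rho[Z^\alpha,\rho^{-1}](Lw)_3-\rho[Z^\alpha,\p_3]p .
\]
We claim that $\|\mathcal B_\alpha\|\le CX$. The transport commutators are treated as in Step 1. Their leading term is now $v_\alpha\cdot\nabla u$, which is controlled by Proposition \ref{Lip}. The only other commutator is $[Z^\alpha,\rho]\mathcal Y_y$. For it we write $\rho=\rho^a+(\rho-\rho^a)$ and use $\|\mathcal Y_y\|_{j-1}\le CX$ and $\|\mathcal Y_y\|_{k-1,\infty}\le C$.

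\emph{Step 3. The energy.} Multiply \eqref{va} by $v_\alpha$ and integrate over $\Omega$. By \eqref{ra},
\[
\int\rho v_\alpha\cdot\nabla p_\alpha=\int\rho(\theta r_\alpha-\varphi_\alpha)Dr_\alpha+O(X^2).
\]
By \eqref{Pois}, $\rho Dr_\alpha$ equals $D(\e^2\Delta\varphi_\alpha-n\varphi_\alpha)$ up to $O(X)$ in $L^2$. Integration by parts gives
\[
-\e^2\int\varphi_\alpha D\Delta\varphi_\alpha=\frac{\e^2}2\frac d{dt}\|\nabla\varphi_\alpha\|^2+\e^2\int(\varphi_\alpha\dv u+u\cdot\nabla\varphi_\alpha)\Delta\varphi_\alpha .
\]
The last term is $O(X^2)$. Indeed, $\|\e^2\Delta\varphi_\alpha\|\le CX$. Also $u_3=u\cdot\nabla\varphi_\alpha=0$ on $\p\Omega$, so that
\[
\int(u\cdot\nabla\varphi_\alpha)\Delta\varphi_\alpha=\int\Big(\tfrac12|\nabla\varphi_\alpha|^2\dv u-\sum_{i,l}\p_iu_l\,\p_i\varphi_\alpha\p_l\varphi_\alpha\Big).
\]
Since $D\rho$, $Dn$ and $\dv u$ are bounded, we arrive at
\begin{equation}\label{en}
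\frac{d\mathcal E_\alpha}{dt}\le CX^2+\kappa\int Z^\alpha Lw\cdot v_\alpha+\int\mathcal K_\alpha v_{3,\alpha},
\end{equation}
where
\[
\mathcal E_\alpha=\frac12\int\big(\rho|v_\alpha|^2+\theta\rho r_\alpha^2+n\varphi_\alpha^2+\e^2|\nabla\varphi_\alpha|^2\big).
\]

\emph{Step 4. The singular commutators.} The term $[Z^\alpha,\p_3]p$ vanishes unless $Z^\alpha=Z_3Z^{\alpha'}$. In that case $v_{3,\alpha}/\psi=\p_3v_{3,\alpha'}$, and \eqref{comm} and \eqref{v3} give
\[
\Big|\int\rho v_{3,\alpha}[Z^\alpha,\p_3]p\Big|\le C\|\p_3v_{3,\alpha'}\|\,\|p\|_j\le CX^2 .
\]
The rest of $\int\mathcal K_\alpha v_{3,\alpha}$ consists of the terms
\[
I_\gamma=\kappa\int\rho\,Z^\gamma(\rho^{-1})\,Z^{\alpha-\gamma}(Lw)_3\,v_{3,\alpha},\qquad0\ne\gamma\le\alpha .
\]
We claim that $|I_\gamma|\le C\kappa(\iota+X)\|v_\alpha\|_{H^1}$. Write
\[
(Lw)_i=\sum_l\p_lS_{li},\qquad S_{li}=\mu\p_lw_i+(\mu+\nu)\delta_{li}\dv w .
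\]
By \eqref{v3} and \eqref{L3},
\[
\|S_{l3}\|_{j-1}+\|\psi(Lw)_3\|_{j-2}\le C(\iota+X),\qquad\|\psi(Lw)_3\|_{k-2,\infty}\le C .
\]
If $|\gamma|=1$, move $\p_l$ to the left of $Z^{\alpha-\gamma}$ by \eqref{comm} and integrate by parts. There is no boundary term. The claim follows from $|\nabla Z^\gamma\sigma|\le C/\psi$ and Hardy's inequality for $v_{3,\alpha}$.

If $|\gamma|\ge2$, write $v_{3,\alpha}=\psi\,(v_{3,\alpha}/\psi)$ and use Hardy's inequality directly. For $|\gamma|\le k$, the factor $Z^\gamma(\rho^{-1})$ is bounded. For $|\gamma|>k$, it is the sum of a bounded function and one of size $O(X)$ in $L^2$, and $|\alpha-\gamma|\le k-2$. The claim follows in both cases.

\emph{Step 5. The dissipation.} We have
\[
Z^\alpha(Lw)_i=\sum_l\p_lZ^\alpha S_{li}+\sum c_\gamma\p_3Z^\gamma S_{3i},
\]
and we integrate each term by parts against $v_\alpha$. If $\alpha_3>0$, then $v_\alpha=0$ on $\p\Omega$. If $\alpha_3=0$, the second sum is absent and the boundary term is
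\[
-\mu\beta\int_{\p\Omega}(v_{y,\alpha}+\iota u^a_{y,\alpha})\cdot v_{y,\alpha}\le C\iota .
\]
Consequently
\[
\int Z^\alpha Lw\cdot v_\alpha\le-\mu\|\nabla v_\alpha\|^2+C(\iota+\|\nabla v\|_{|\alpha|-1})\|v_\alpha\|_{H^1}+C\iota .
\]
Inserting these bounds in \eqref{en} gives
\[
\frac{d\mathcal E_\alpha}{dt}+\frac{\kappa\mu}2\|\nabla v_\alpha\|^2\le C(X^2+\iota\kappa)+C\kappa\sum_{|\gamma|<|\alpha|}\|\nabla v_\gamma\|^2 .
\]
Multiply by $\lambda^{|\alpha|}$ and sum over $|\alpha|\le j$. For a small fixed $\lambda>0$, the last term is absorbed. Gronwall's inequality and Lemma \ref{ell} finish the proof.
\end{proof}

With the trivial approximation and $j=m$, we obtain
\begin{equation}\label{Hm}
\|(\sigma,u,\phi,\e\nabla\phi,\e^2\nabla^2\phi)\|_m+\|\p_3u_3\|_{m-1}+\kappa\int_0^t\|\nabla u\|_m^2\le C .
\end{equation}
The last inequality in \eqref{Sob} then gives
\begin{equation}\label{ephi}
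\e\|(\phi,E)\|_{m-2,\infty}\le C .
\end{equation}

\subsection{Normal estimates}
It remains to bound $\Lambda_{k+1}$. Put $d=\p_3u_3$ and
\begin{equation}\label{F}
P=\theta\rho+n-\tfrac12E^2,\qquad F=P-\kappa\bar\mu d-\kappa(\mu+\nu)\dv_yu_y .
\end{equation}
The Poisson equation reads
\begin{equation}\label{E3}
\e\p_3E=\rho-n-\e^2\Delta_y\phi .
\end{equation}
It implies $\p_3P=\rho\p_3q+\e E\Delta_y\phi$. The vertical momentum equation therefore becomes
\begin{equation}\label{F3}
\p_3F=-\rho(Du_3-f_3)+\kappa\mu\Delta_yu_3+\e E\Delta_y\phi .
\end{equation}
In particular $|\p_3F|\le C$. Also $\|F-\theta-1\|_{m-1}\le C$ by \eqref{Hm}.

We apply Lemma \ref{interp} to $u$ and $F$ with $N=m-4=2k-5$. Its remaining hypotheses follow from Proposition \ref{Lip}, \eqref{Sob}, \eqref{data} and \eqref{phiinf}. Since $3(k+3)<2N$ for $k\ge20$, we get
\begin{equation}\label{uF}
\|(u,F)\|_{k+3,\infty}\le C .
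\end{equation}

Set $\chi=D\phi$ and $\eta=DE$. Apply $D$ to \eqref{F}, to $E=\e\p_3\phi$ and to \eqref{E3}. Using $[\p_3,D]=d\,\p_3+\p_3u_y\cdot\nabla_y$ and the mass equation, we find
\begin{equation}\label{sys}
\left\{\begin{aligned}
\kappa\bar\mu Dd+\theta\rho d+n\chi+E\eta&=H_1,\\
\e\p_3\chi-\eta-Ed&=H_2,\\
\e\p_3\eta-n(\chi-d)&=H_3,
\end{aligned}\right.
\end{equation}
where
\begin{align*}
H_1&=\theta\rho(g-\dv_yu_y)-DF-\kappa(\mu+\nu)D\dv_yu_y,\\
H_2&=\e\p_3u_y\cdot\nabla_y\phi,\\
H_3&=\rho(g-\dv_yu_y)+\e\p_3u_y\cdot\nabla_yE-\e^2(\p_t+u_y\cdot\nabla_y)\Delta_y\phi-\e^2\p_3(u_3\Delta_y\phi).
\end{align*}

The next lemma shows that \eqref{sys} is dissipative. In it, $(t,y)$ is fixed, a prime denotes $\p_3$, and $d,\chi,\eta$ stand for arbitrary functions of $x_3$.

\begin{lem}\label{coer}
There is $\e_0>0$ such that the following holds for $\e\le\e_0$. Let $d$ and $h=(h_2,h_3)$ belong to $L^2(\mathbb R_+)$. Let $\chi\in H_0^1(\mathbb R_+)$ and $\eta\in H^1(\mathbb R_+)$ satisfy
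\[
\e\chi'=\eta+Ed+h_2,\qquad\e\eta'=n(\chi-d)+h_3 .
\]
Then $|(\chi,\eta,\e\chi',\e\eta')|_2\le C|(d,h)|_2$, and
\[
Q:=\int_0^\infty(\theta\rho d+n\chi+E\eta)\,d\;dx_3\ge(c-C\kappa)|d|_2^2-C|h|_2^2 .
\]
\end{lem}

\begin{proof}
\emph{Step 1. A variational lower bound.} For $\xi\in H_0^1$, set
\[
\mathfrak a(\chi,\xi)=\int(\e^2\chi'\xi'+n\chi\xi),\qquad\mathfrak b(\xi)=\int(\e E\xi'+n\xi)\,d .
\]
Eliminating $\eta$ gives $\mathfrak a(\chi,\xi)=\mathfrak b(\xi)+\int(\e h_2\xi'-h_3\xi)$. The choice $\xi=\chi$ and the two equations give the first assertion.

Let $\chi_0\in H_0^1$ solve $\mathfrak a(\chi_0,\cdot)=\mathfrak b$. Then $|\mathfrak b(\chi-\chi_0)|\le C|d|_2|h|_2$, and $\mathfrak b(\chi_0)\ge2\mathfrak b(\xi)-\mathfrak a(\xi,\xi)$ for every $\xi\in H^1_0$. Since
\[
Q=\int(\theta\rho-E^2)d^2+\mathfrak b(\chi)-\int Eh_2d,
\]
we obtain $Q\ge Q_0-C|d|_2|h|_2$, where
\[
Q_0=\int\big(\theta\rho d^2-(\e\xi'-Ed)^2+2nd\xi-n\xi^2\big).
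\]

\emph{Step 2. The test function.} Let $\ell=\sqrt\e$. Define $\zeta\in H_0^1$ by $\zeta'+\zeta/\ell=d$, and take $\xi=\phi'\zeta$. Then
\begin{equation}\label{zeta}
|\zeta'|_2^2+|\zeta/\ell|_2^2=|d|_2^2,\qquad|\zeta/\psi|_2\le C|d|_2 .
\end{equation}
We have $\e\xi'-Ed=E'\zeta-E\zeta/\ell$. By \eqref{phiinf}, $|E'|\le C/\psi$ and $|E|\le C\e/\psi$. Hence $|E'\zeta|_2\le C|d|_2$ and $|E\zeta/\ell|_2\le C\ell|d|_2$, so that
\[
\int(\e\xi'-Ed)^2=\int\e^2(\phi'')^2\zeta^2+O(\ell)|d|_2^2 .
\]
Integration by parts, with $n'=-n\phi'$, gives
\begin{align*}
\int(2nd\xi-n\xi^2)&=\int(-n\phi''+2n\phi'/\ell)\,\zeta^2,\\
\int\rho d^2&=\int\big(\rho(\zeta')^2+\rho\zeta^2/\ell^2-\rho'\zeta^2/\ell\big),\\
\int\rho\big((\zeta')^2-\sigma''\zeta^2\big)&=\int\rho^{-1}\big((\rho\zeta)'\big)^2 .
\end{align*}
By \eqref{E3}, $\e^2\phi''$ is bounded and
\[
(\e^2\phi''+n)\phi''=\rho\phi''+O(1)=\theta\rho\sigma''-\rho q''+O(1).
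\]
Combining these identities, we find
\begin{equation}\label{Q0}
Q_0=\theta\int\Big(\frac{((\rho\zeta)')^2}\rho+\frac{\rho\zeta^2}{\ell^2}\Big)
+\int\Big(\rho q''+\frac{2n\phi'-\theta\rho'}\ell\Big)\zeta^2+O(\ell)|d|_2^2 .
\end{equation}

\emph{Step 3. The two integrals.} Hardy's inequality for $\rho\zeta$ and the bound $|\rho'|\le C/\psi$ give $|\zeta'|_2\le C|((\rho\zeta)',\zeta)|_2$. By \eqref{zeta}, the first integral in \eqref{Q0} is therefore at least $c|d|_2^2$.

For the second, \eqref{q3} gives $|q''|\le C(\psi^{-1}+\kappa\psi^{-2})$. Moreover,
\[
\theta\sigma'-\phi'=q',\qquad\rho\sigma'+n\phi'=\e E''+\e\Delta_yE,
\]
the second identity being the derivative of \eqref{E3}. This linear system for $(\sigma',\phi')$ has determinant $\theta n+\rho\ge c$. Since $|E''|\le C\psi^{-2}$, it follows that
\[
|\sigma'|+|\phi'|\le C(1+\kappa\psi^{-1}+\e\psi^{-2}).
\]
By \eqref{zeta}, the second integral is at most $C(\ell+\kappa+\e/\ell)|d|_2^2$ in absolute value. Thus $Q_0\ge(c-C\sqrt\e-C\kappa)|d|_2^2$. Choosing $\e_0$ small and using Young's inequality finishes the proof.
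\end{proof}

\begin{prop}\label{gain}
If $\e\le\e_0$, then $\Lambda_{k+1}\le C$ on $[0,T]$.
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda_{k+1}$ and $\Gamma(t)=(1+\int_0^t\Lambda^2)^{1/2}$. By Gronwall's inequality, it suffices to prove $\Lambda\le C\Gamma$. Let $|\alpha|\le k+1$.

The mass equation, \eqref{Dco} and \eqref{uF} give $|D\sigma_\alpha|\le C(1+\Lambda)$. Hence $\|\sigma\|_{k+1,\infty}\le C\Gamma$. By \eqref{phiinf}, \eqref{ephi} and \eqref{E3},
\begin{equation}\label{coef}
\|(\rho,n,\phi,E,\e\p_3E)\|_{k+1,\infty}+\|(\chi,\eta)\|_{k,\infty}\le C\Gamma .
\end{equation}
The same norms with one derivative fewer are bounded by $C$. In view of \eqref{uF}, it remains to prove $|d_\alpha|\le C\Gamma$.

\emph{Step 1. The differentiated system.} Apply $Z^\alpha$ to \eqref{sys}. By \eqref{coef}, the commutators with the coefficients $\rho,n,E$ are $O(\Gamma)$ in $L^\infty$. The terms $\kappa[Z^\alpha,D]d$ and $\kappa Z^\alpha D\dv_yu_y$ are $O(\kappa(1+\Lambda))$. The term $Z^\alpha DF$ is bounded. Indeed, it is the sum of $u_{3,\alpha}\p_3F$ and of terms controlled by \eqref{uF} and $\|u_3/\psi\|_{k,\infty}$.

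In the last two equations, every source and commutator has the form $b_0+\e\p_3b_1$ with $|b_0|+|b_1|\le C\Gamma$. For $\e[Z^\alpha,\p_3](\chi,\eta)$, this follows from \eqref{comm} and \eqref{coef}. For the terms containing $\Delta_y\phi$, it follows from \eqref{ephi} and \eqref{uF}. Finally, let $\Psi$ be $\phi$ or $E$. Then $Z^\alpha(\e\p_3u_y\cdot\nabla_y\Psi)$ consists of the bounded term $\p_3u_y\cdot\e\nabla_y\Psi_\alpha$ and, up to polynomials in $\psi$, of the terms
\[
\e\p_3u_{y,\gamma}\cdot\nabla_y\Psi_{\gamma'}=\e\p_3(u_{y,\gamma}\cdot\nabla_y\Psi_{\gamma'})-u_{y,\gamma}\cdot\e\p_3\nabla_y\Psi_{\gamma'},
\]
with $|\gamma|\le k+1$ and $|\gamma'|\le k$. These have the required form by \eqref{uF} and \eqref{coef}.

Subtract the respective functions $b_1$ from $\chi_\alpha$ and $\eta_\alpha$. From the first difference also subtract its boundary value. That value is $O(\Gamma)$, because $\chi=(\p_t+u_y\cdot\nabla_y)\phi_b$ on $\p\Omega$. We obtain functions $\tilde\chi,\tilde\eta$ with $\tilde\chi|_{\p\Omega}=0$ and
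\begin{equation}\label{sysa}
\left\{\begin{aligned}
\kappa\bar\mu Dd_\alpha+\theta\rho d_\alpha+n\tilde\chi+E\tilde\eta&=h_1,&\quad|h_1|&\le C(\Gamma+\kappa\Lambda),\\
\e\p_3\tilde\chi-\tilde\eta-Ed_\alpha&=h_2,&|h_2|&\le C\Gamma,\\
\e\p_3\tilde\eta-n(\tilde\chi-d_\alpha)&=h_3,&|h_3|&\le C\Gamma .
\end{aligned}\right.
\end{equation}

\emph{Step 2. Localization along a trajectory.} Let $(y(t),a(t))$ be any trajectory of $u$. Restrict all functions to the half-line $y=y(t)$. For a small constant $\omega>0$, set
\[
W(t,x_3)=\big(1+\omega^2(x_3-a(t))^2/\e^2\big)^{-1/2}.
\]
Then
\begin{equation}\label{W}
|\e W'|\le\omega W,\quad|x_3-a||W'|\le W,\quad|x_3-a|W\le\e/\omega,\quad|W|_2^2\le\pi\e/\omega .
\end{equation}
The triple $(\hat d,\hat\chi,\hat\eta)=W(d_\alpha,\tilde\chi,\tilde\eta)$ satisfies the hypotheses of Lemma \ref{coer}, with source $W(h_2,h_3)+\e W'(\tilde\chi,\tilde\eta)$. The second part of this source has norm at most $\omega|(\hat\chi,\hat\eta)|_2$. Fix $\omega$ so small that it is absorbed in both conclusions of the lemma. We obtain
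\begin{gather}
|(\hat\chi,\hat\eta,\e\hat\chi',\e\hat\eta')|_2\le C(|\hat d|_2+\sqrt\e\,\Gamma),\label{loc}\\
\int(\theta\rho\hat d+n\hat\chi+E\hat\eta)\hat d\ge(c-C\kappa)|\hat d|_2^2-C\e\Gamma^2 .\notag
\end{gather}

Regard $\hat d$ as a function of $(t,x_3)$. Then
\[
WDd_\alpha=(\p_t+u_3\p_3)\hat d-(u_3-\dot a)W'd_\alpha+W(u_y-\dot y)\cdot\nabla_yd_\alpha .
\]
Proposition \ref{Lip} gives $|u-(\dot y,\dot a)|\le C|x_3-a|$. Also $|\nabla_yd_\alpha|_2\le C\|d\|_{k+4}\le C$, by \eqref{Sob} and \eqref{Hm}. Using \eqref{W} and $u_3|_{\p\Omega}=0$, we deduce
\[
\int\hat d\,WDd_\alpha\ge\frac12\frac d{dt}|\hat d|_2^2-C|\hat d|_2^2-C\e^2 .
\]
Multiply the first equation of \eqref{sysa} by $W\hat d$ and integrate in $x_3$. The quantity $J=|\hat d|_2^2/\e$ is at most $C\Lambda^2$, so we find
\[
\kappa\frac{dJ}{dt}+cJ\le C\Gamma^2+C\kappa\Lambda^2 .
\]
Since $\Gamma$ is nondecreasing, Duhamel's formula gives
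\[
J(t)\le J(0)+C\Gamma(t)^2+C\int_0^t\Lambda^2\le C\Gamma(t)^2,
\]
uniformly in $\kappa\in(0,1]$.

\emph{Step 3. The pointwise bound.} By \eqref{loc} and the inequality $\sup|h|^2\le2|h|_2|h'|_2$, we have $|\hat\chi|+|\hat\eta|\le C\Gamma$. On the trajectory $W=1$. Along it, the first equation of \eqref{sysa} therefore gives
\[
|\kappa\bar\mu Dd_\alpha+\theta\rho d_\alpha|\le C(\Gamma+\kappa\Lambda).
\]
A second use of Duhamel's formula yields $|d_\alpha|\le C\Gamma$ on the trajectory. The trajectory was arbitrary, so the proof is complete.
\end{proof}

Proposition \ref{main} now follows from Propositions \ref{Lip} and \ref{gain}, \eqref{phiinf} and \eqref{Hm}.

\subsection{Convergence and conclusion}

\begin{prop}\label{conv}
Assume \eqref{AP}, and take the approximation \eqref{lead}. Then
\[
\|(r,v,\varphi)\|_{L^2\cap L^\infty}\le C\delta\quad\text{on }[0,T].
\]
\end{prop}

\begin{proof}
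Propositions \ref{approx} and \ref{tan} and estimate \eqref{v3} give
\begin{equation}\label{H4}
\|(r,v,\varphi,\e\nabla\varphi)\|_4+\|\p_3v_3\|_3\le C\delta .
\end{equation}
This proves the $L^2$ bound. By \eqref{Sob}, it also gives $|v_3|\le C\delta$.

\emph{Step 1. The normal stress.} Let $\tilde F=F-(\theta+1)\rho^0$. By \eqref{Pa} and \eqref{H4}, $\|\tilde F\|_3\le C\delta$. By \eqref{F3} and \eqref{Euler},
\begin{align*}
\p_3\tilde F={}&-(\rho^a-\rho^0)(D^0u_3^0-f_3)-(\rho-\rho^a)(D^0u^0_3-f_3)\\
&-\rho(Du_3-D^0u_3^0)+\kappa\mu\Delta_yu_3+\e E\Delta_y\phi .
\end{align*}
The first term is a layer term, so it and its $y$-derivatives are $O(\e)$ in $L^1(\mathbb R_+)$, uniformly in $y$. The other terms are $O(\delta)$ in $\|\cdot\|_3$, since $Du-D^0u^0=Dv+v\cdot\nabla u^a+R_2$. Now use \eqref{Sob} and
\[
|h(x_3)|\le\int_{x_3}^{x_3+1}(|h|+|\p_3h|).
\]
This gives $|\tilde F|+|\nabla_y\tilde F|\le C\delta$. By \eqref{F} and \eqref{Pa}, the same bound holds for $P-P^a$.

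\emph{Step 2. The potential and the density.} Insert \eqref{Pdiff} into $P-P^a$. With $a\ge c$ as in \eqref{Pdiff}, we get
\[
\theta\e^2\p_3^2\varphi-\tfrac12(E+E^a)\,\e\p_3\varphi-(\theta+1)a\varphi=H,\qquad|H|+|\nabla_yH|\le C\delta .
\]
The function $\varphi$ vanishes at $x_3=0$ and at infinity, so the maximum principle gives $|\varphi|\le C\delta$. The equation and Landau's inequality
\[
\|\e\p_3\varphi\|_{L^\infty}^2\le4\|\varphi\|_{L^\infty}\|\e^2\p_3^2\varphi\|_{L^\infty}
\]
give the same bound for $\e\p_3\varphi$ and $\e^2\p_3^2\varphi$. We differentiate the equation in $y$ and repeat the argument for $\nabla_y\varphi$. Then \eqref{Pdiff} yields $|r|+|\nabla_yr|\le C\delta$. In particular, $|\nabla_yp|\le C\delta$.

\emph{Step 3. The horizontal velocity.} Let $\mathcal P_0=D-\kappa\mu\rho^{-1}\p_3^2$. By \eqref{hor}, \eqref{Euler} and the bounds above,
\[
|\mathcal P_0v_y|\le C(\delta+|v_y|).
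\]
By Proposition \ref{Lip}, there is $C_1$ with $|\p_3v_y|<C_1$ on $\p\Omega$. Let $B=C_1\sqrt\kappa\,e^{-x_3/\sqrt\kappa}$. Since $|u_3|\le Cx_3$, we have $|\mathcal P_0B|\le C\sqrt\kappa$.

For $i=1,2$, the function $\pm v_i-B$ has positive $x_3$-derivative on $\p\Omega$, so it has no maximum there. The maximum principle gives
\[
\|v_y(t)\|_{L^\infty}\le C\delta+C\int_0^t\|v_y\|_{L^\infty},
\]
and Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $A=M+1$. As long as \eqref{AP} holds, Proposition \ref{main} gives
\[
\Lambda_k(t)\le\Lambda_k(0)+\int_0^t\Lambda_{k+1}\le M+C_*t .
\]
By continuity and the continuation criterion, the solution exists and satisfies \eqref{AP} and \eqref{unif} up to $T_0=\min(\bar T,1/(2C_*))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Take the approximation \eqref{lead} and
\[
A=M+2+\sup_{\e,t}\|(\sigma^a,u^a,\p_3u_3^a)\|_{k,\infty}.
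\]
Let $T\le\bar T$ be the largest time up to which the solution exists and satisfies \eqref{AP}. For small $\delta$, the preceding proof shows that $T\ge T_0$. On $[0,T]$, Propositions \ref{main} and \ref{conv} give
\[
\|(r,v,\p_3v_3)\|_{k+1,\infty}\le C,\qquad\|(r,v)\|_{L^\infty}\le C\delta .
\]
Apply \eqref{cube} with $N=k+1$ and small $\tau\le T_0$. It shows that $\|(r,v)\|_{k,\infty}\to0$ uniformly as $\delta\to0$.

Equation \eqref{dr} can be written as
\[
\p_3(\rho v_3)=-\rho\,(D^ar+v_y\cdot\nabla_y\sigma+\dv_yv_y+R_1).
\]
So $\p_3(\rho v_3)$ tends to zero in $L^\infty$. The same then holds for $v_3/\psi$, and hence for $\p_3v_3$. By \eqref{cube} again, $\|\p_3v_3\|_{k,\infty}\to0$.

Thus $\Lambda_k\le A-1$ on $[0,T]$ if $\delta_*$ is small enough. By continuation, this forces $T=\bar T$. Proposition \ref{conv} now gives \eqref{rate}.

(ii) We use the familiar device of starting from a solution that vanishes in the past. By a linear extension operator in $t$ and a cutoff, extend $(\sigma^0,u^0,\phi_b)$ smoothly to $[-1,\bar T]$, so that it vanishes for $t\le-1/2$ and $u^0_3|_{\p\Omega}=0$. Extend $f$ and $g$ by taking \eqref{Euler} as their definition.

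Zero data at $t=-1$ are compatible to all orders, and for them $\delta=\e+\sqrt\kappa$. Apply part (i) on $[-1,\bar T]$, with $k$ replaced by $m$. The values of the resulting solution at $t=0$ are compatible to all orders. They satisfy \eqref{data} by \eqref{unif}. By \eqref{H4} and \eqref{rate}, they have $\delta\le C(\e+\sqrt\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The solution satisfies \eqref{AP} on its interval. The assertion is therefore Proposition \ref{tan} with $\iota=0$.
\end{proof}

\end{document}
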